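\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{example}[theorem]{Example}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ret}{ret}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Distributed Control of Trace-Pushdown Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We consider games on trace-pushdown systems, i.e., on recursive
  programs whose procedures are executed by teams of processes. The
  controller is distributed: each of its decisions may depend only on
  the causal past of that decision. We prove that the existence of a
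  winning strategy is decidable, for every dependence alphabet and
  every objective in monadic second-order logic over finite and
  infinite traces. Earlier decidability results for causal memory
  concern finite-state systems, and the general finite-state problem
  is undecidable. Our proof shows that what the processes know when
  they return from a sequence of calls can be reduced to a structure
  of bounded size.

  We also answer two questions of K\"ocher and Kuske on the
  configuration graphs of these systems. Recurrent reachability is
  decidable, in polynomial time if the dependence alphabet is fixed.
  Alternating reachability, where the players have a global view, is
  undecidable as soon as two letters are independent.
\end{abstract}
\begin{keyword}
  Distributed Synthesis \sep Causal Memory \sep Pushdown Game \sep
  Mazurkiewicz Trace
\end{keyword}

\maketitle

\section{Introduction}

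The verification of sequential recursive programs rests on three
decidability results for pushdown systems. Reachability handles safety
properties, recurrent reachability handles liveness \cite{BouEM97},
and games handle the synthesis of controllers \cite{Wal01}. K\"ocher
and Kuske \cite{KoeK25,KoeK26} carried the first result over to a
concurrent model. Their trace-pushdown systems store a Mazurkiewicz
trace. A letter of this trace can be read as a call that is executed
jointly by a team of processes and that issues further calls to
subteams. Kuske \cite{Kus26} went on to study first-order properties
of the configuration graphs. The decidability of recurrent and of
alternating reachability was left open in \cite{KoeK26}.

A game on a concurrent system can be played in two ways. On the
configuration graph, the players see everything and decide which
process moves next. In a distributed game, the decisions are taken by
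the processes themselves, using the information that has reached
them. The second kind is the one needed to synthesize a distributed
program, and it is usually much harder. Pnueli and Rosner
\cite{PnuR90} showed that it is undecidable for synchronous
finite-state systems. Gastin, Lerman, and Zeitoun \cite{GasLZ04}
proposed \emph{causal memory}, where processes exchange all they know
whenever they meet, and obtained decidability for series-parallel
alphabets. Further decidable cases are connectedly communicating
processes \cite{MadTY05}, acyclic and tree-like architectures
\cite{GenGMW13,MusW14,LehMP26}, decomposable games \cite{Gim17}, and
bounded Petri games with one environment player \cite{FinO17}. Esparza
and Hoffmann \cite{EspH14} solved termination games on sound
deterministic negotiations where, as in our model, every process is
committed to a single next meeting. All these systems are
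finite-state. Even so, some restriction is needed: Gimbert
\cite{Gim22} proved that control with causal memory is undecidable for
asynchronous automata with six processes.

In this paper, we solve both kinds of games for trace-pushdown
systems, as well as the recurrent reachability problem. We show the
following.
\begin{enumerate}[label=(\arabic*)]
\item Distributed games with causal memory are decidable, for all
  dependence alphabets and all monadic second-order objectives
  (Theorem~\ref{thm:main}).
\item Recurrent reachability of recognizable sets is decidable, in
  polynomial time for a fixed alphabet (Theorem~\ref{thm:recurrent}).
\item Alternating reachability in the configuration graph is
  undecidable for every alphabet with two independent letters
  (Theorem~\ref{thm:alternating}).
\end{enumerate}
The main result is (1). To our knowledge, it is the first
decidability result for causal memory in the presence of unbounded
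recursion. It allows any architecture and unbounded periods without
communication. Every process may face the environment, and the
objective may be a global property of infinite behaviors.

There is no conflict with Gimbert's theorem. In a trace-pushdown
system, the future meetings of a process are recorded on the pushdown,
so two meetings never compete for the same process. For this reason,
our class does not contain all series-parallel or acyclic games. It
does contain the games on arbitrary asynchronous automata in which the
schedule of meetings, of unbounded length, is announced in advance
(Example~\ref{ex:ring}).

To prove (1), we summarize a call by a \emph{frame}. A frame lists the
possible outcomes and records which processes can distinguish which of
them. We compare frames by homomorphisms, an idea that was used for
finite synchronous games by Berwanger, Kaiser, and Puchala
\cite{BerKP11}; see also \cite{BerM17} for the role of recurring
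common knowledge in such games. Our central result
(Theorem~\ref{thm:thin}) is that any strategy can be improved to one
that is summarized by a frame of bounded size. The bound does not
depend on the content of the pushdown. We then compute the summaries
by induction on the size of teams, much as \cite{GasLZ04} proceeds by
induction on the alphabet. Each step of this induction solves ordinary
pushdown games.

\section{Preliminaries}

\subparagraph{Dependence Alphabets and Processes}
A \emph{dependence alphabet} $(A,D)$ is a finite set $A$ with a
reflexive and symmetric relation $D$. Letters $a,b$ with
$(a,b)\notin D$ are \emph{independent}. We write $D(w)$ for the set of
letters that depend on some letter of $w$. The \emph{trace} $[w]$ is
the class of words obtained from $w$ by swapping adjacent independent
letters.

Let $\Pi$ be the set of maximal cliques of $(A,D)$; we call them
\emph{processes}. The \emph{domain} $\dom(a)$ is the set of processes
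that contain $a$, and $\dom(w)$ is the union of the domains of the
letters of $w$. Two letters are dependent iff their domains
intersect. If $D(b)\subseteq D(a)$, then all letters of a maximal
clique containing $b$ depend on $a$, so the clique contains $a$. Hence
\begin{equation}\label{eq:dom}
  D(w)\subseteq D(a)\iff\dom(w)\subseteq\dom(a)\,.
\end{equation}
The \emph{stack} of the process $i$ in a word $w$ is the projection of
$w$ to the letters $a$ with $i\in\dom(a)$. Two words have the same
trace iff they have the same stacks.

\subparagraph{Finite and Infinite Traces}
Let $R$ be a finite set whose elements have nonempty domains in $\Pi$.
The positions of a finite or infinite word over $R$ are called
\emph{events}. We set $e\mathrel{E}f$ if $e$ precedes $f$ and their
domains intersect, and we let $\le$ be the reflexive and transitive
closure of $E$. The resulting $R$-labeled structure, up to
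isomorphism, is the trace of the word. It is determined by the
projections to the processes.

A \emph{prefix} is a downwards closed set of events. The \emph{past}
of an event is the finite trace formed by the strictly smaller
events. If the process $i$ has finitely many events in $\pi$, then
$\pi\down i$ is the least prefix containing them. The product
$\pi\pi'$ is defined if every process from $\dom(\pi')$ has finitely
many events in $\pi$; it is obtained by concatenating the
projections. See \cite{DieR95} for these notions.

\subparagraph{Logic}
We use monadic second-order logic (MSO) with the relation $E$ and one
unary predicate for each $r\in R$. The order $\le$ is definable. If a
finite automaton accepts a language that is closed under swapping
independent letters, then one can compute an MSO sentence defining the
corresponding set of finite traces \cite{Tho90,EbiM96}. The next lemma
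is a standard use of the composition method \cite{She75}.

\begin{lemma}\label{lem:labels}
  For every MSO sentence $\varphi$, there are a finite monoid $M$, a
  set $M_\varphi\subseteq M$, and a mapping $\lambda$ from traces to
  $M$ with the following properties.
  \begin{enumerate}[label=(L\arabic*)]
  \item $\pi\models\varphi$ iff $\lambda(\pi)\in M_\varphi$.
  \item $\lambda(\varepsilon)=1$, and
    $\lambda(\pi\pi')=\lambda(\pi)\lambda(\pi')$ if $\pi\pi'$ is
    defined.
  \item\label{L3} For $m\in M$, there is a B\"uchi automaton
    $\mathfrak B_m$ over the alphabet $M$ such that, for all nonempty
    finite traces $\pi_1,\pi_2,\dots$, it accepts the sequence
    $(\lambda(\pi_j))_{j\ge1}$ iff $\lambda(\pi_1\pi_2\cdots)=m$.
  \end{enumerate}
  One can compute $M$, $M_\varphi$, the automata $\mathfrak B_m$, and
  $\lambda(r)$ for $r\in R$.
\end{lemma}

\begin{proof}
  Let $k\ge2$ be at least the quantifier rank of $\varphi$, and let
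  $\lambda(\pi)$ be the MSO type of $\pi$ of rank $k$. It determines
  which processes occur in $\pi$ and which occur infinitely often. So
  the types of two traces determine whether their product is
  defined. In a finite or infinite product, the $E$-edges between
  different factors depend only on labels and on the order of the
  factors. Hence winning strategies in the Ehrenfeucht--Fra\"iss\'e
  games on the factors combine, and the types of the factors determine
  the type of the product. Let $M$ consist of the types and a zero for
  undefined products.

  Since $E$ is definable in words, B\"uchi's theorem \cite{Buc62}
  yields automata for the finite and the infinite words of any given
  type. So we can list the types, each with a representative
  $uv^\omega$ (where $v=\varepsilon$ for finite traces). A defined
  product of $uv^\omega$ and $u'v'^\omega$ is represented by
  $uu'(vv')^\omega$, whose type we can compute. Finally,
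  $\mathfrak B_m$ replaces each input letter by its finite
  representative and runs the automaton for the type $m$.
\end{proof}

We call $\lambda(\pi)$ the \emph{label} of $\pi$.

\subparagraph{Pushdown Games}
A pushdown game is played with perfect information on the
configuration graph of an ordinary pushdown system. The control state
determines whether Eve or Adam moves. If the winning condition is an
$\omega$-regular set of sequences of control states, then it is
decidable whether Eve has a winning strategy from a given
configuration. This is Walukiewicz's theorem on parity conditions
\cite{Wal01}, applied to the product with a deterministic parity
automaton.

\section{Trace-Pushdown Games and Problem Statement}

We first recall the systems from \cite{KoeK26}.

\begin{definition}
  A \emph{trace-pushdown system} (\emph{tPDS}) over $(A,D)$ consists
  of a finite set $Q$ of states and a finite set
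  $\Delta\subseteq Q\times A\times A^*\times Q$ such that
  \begin{enumerate}[label=(P\arabic*)]
  \item\label{P1} $D(w)\subseteq D(a)$ for all $(p,a,w,q)\in\Delta$,
    and
  \item\label{P2} if $(p,a,v,q),(q,b,w,p')\in\Delta$ and $a,b$ are
    independent, then $(p,b,w,q')$ and $(q',a,v,p')$ belong to
    $\Delta$ for some $q'\in Q$.
  \end{enumerate}
  Its steps are $(p,[ax])\vdash(q,[wx])$ for $(p,a,w,q)\in\Delta$ and
  $x\in A^*$.
\end{definition}

To define games, we give names to the operations on the pushdown. A
\emph{rule} $r\colon a\to w$ has a left side $a\in A$ and a right side
$w\in A^*$ with $\dom(w)\subseteq\dom(a)$. By \eqref{eq:dom}, this
condition is \ref{P1}. Different rules may have the same sides. We set
$\dom(r)=\dom(a)$. The rule is applicable if $a$ is the first letter
on the stack of every process from $\dom(a)$. It replaces this letter
by the respective projection of $w$ and leaves all other stacks
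unchanged. An \emph{execution} of a word $t$ is the trace of a finite
or infinite sequence of rules that can be applied successively,
starting from $t$. Whether a sequence has this property depends only
on its projections, and hence only on its trace.

\begin{definition}\label{def:game}
  A \emph{trace-pushdown game} over $(A,D)$ consists of
  \begin{itemize}
  \item a finite set $R$ of rules and an initial word $t_0\in A^*$,
  \item a complete deterministic finite automaton $(Q,q_0,\delta)$
    over $R$ such that $\delta(q,rr')=\delta(q,r'r)$ whenever $r$ and
    $r'$ have disjoint domains,
  \item for each $(q,a)\in Q\times A$, an owner (\emph{controller} or
    \emph{environment}) and a set $R(q,a)$ of permitted rules with
    left side $a$, and
  \item an MSO sentence $\varphi$, the \emph{objective}.
  \end{itemize}
  An execution of $t_0$ is \emph{legal} if every event that reads a
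  letter $a$ and has past $h$ carries a rule from
  $R(\delta(q_0,h),a)$. A \emph{play} is a legal execution that cannot
  be legally extended by a further event.

  A \emph{strategy} $\sigma$ selects a rule
  $\sigma(h,a)\in R(\delta(q_0,h),a)$ whenever this set is nonempty
  and the controller owns $(\delta(q_0,h),a)$. A play \emph{follows}
  $\sigma$ if all events of the controller carry the selected
  rule. The strategy is \emph{winning} if every play that follows it
  satisfies $\varphi$.
\end{definition}

Thus a decision may depend on its whole causal past, but on nothing
that happens concurrently. Plays can be finite or infinite, and some
processes may wait forever while others continue. The objective can
refer to the state reached on any finite prefix. For instance, it can
require that a state from a given set is reached on some prefix, on no
prefix, or on infinitely many prefixes.

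By \ref{P2}, the subset construction turns the finite control of any
tPDS into an automaton as in Definition~\ref{def:game}. In the
cooperating multi-pushdown systems of \cite{KoeK25}, every process has
a local state, and a transition for the letter $a$ reads and changes
the local states of $\dom(a)$. Here we take these local transitions as
rules. The past of an event determines the current local states of its
processes, so the plays are the maximal runs of the system.

\begin{example}\label{ex:ring}
  Consider six processes $0,\dots,5$. Let the letter $e_i$ have the
  domain $\{i,i+1\}$ (modulo 6), let $\ell_i$ have the domain $\{i\}$,
  and let $x$ and $y$ involve all processes. The initial word is
  $x$. We use the rules
  \[
    x\to yx\,,\qquad y\to ye_i\,,\qquad y\to y\ell_i\,,\qquad
    y\to\varepsilon
  \]
  and several rules of each of the forms $e_i\to\varepsilon$,
  $\ell_i\to\ell_i$, and $\ell_i\to\varepsilon$. The owner of $y$
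  first writes an arbitrarily long schedule of meetings and local
  loops. The processes then work through it concurrently, and
  afterwards they start again. While they work, they change local
  states, receive private inputs from the environment, and learn only
  what their neighbors pass on.

  Apart from the announcement of the schedule, this is a game on an
  asynchronous automaton over a ring. It has infinitely many
  configurations. It is not connectedly communicating, since a local
  loop can last arbitrarily long before the next meeting. Other
  domains for the letters $e_i$ give any other architecture.
\end{example}

Our problem is to decide whether a given game has a winning
strategy. We first remove the states. A game is \emph{stateless} if
$|Q|=1$ and all rules are permitted. Then ownership depends only on
the letter, and we call the letters of the controller
\emph{controlled}.

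\begin{lemma}\label{lem:stateless}
  From a game, one can compute a stateless game that has a winning
  strategy iff the given game has one. In the new game, every
  controlled letter has a rule.
\end{lemma}

\begin{proof}
  Add the letters $(q,a)\in Q\times A$ with $\dom(q,a)=\dom(a)$. The
  new rules are the \emph{announcements} $a\to(q,a)$ for all $q$ and
  $a$, and a rule $r_q\colon(q,a)\to w$ for each $r\colon a\to w$ from
  $R(q,a)$. The controlled letters are the pairs $(q,a)$ that belong
  to the controller and satisfy $R(q,a)\ne\emptyset$.

  For an execution $\pi$, let $\pi^\circ$ result from deleting the
  announcements and renaming $r_q$ to $r$. On its processes, an
  announcement is followed by one event with the same domain or by
  nothing. So the deletion does not change the order of the other
  events. Call $\pi$ \emph{honest} if $q=\delta(q_0,h^\circ)$ for
  every announcement $a\to(q,a)$ with past $h$. The new objective says
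  ``if $\pi$ is honest, then $\pi^\circ\models\varphi$''. It is
  expressible in MSO by \cite{Tho90}.

  There is exactly one honest announcement in every situation. Hence
  $\pi\mapsto\pi^\circ$ is a bijection from the honest plays to the
  plays of the given game. The pasts of corresponding events determine
  each other, given the letter that is read. So strategies translate
  in both directions, and the translations preserve winning because
  dishonest plays satisfy the new objective.
\end{proof}

To see what remains to be done, consider the case of one process.
There, a strategy for a call can be summarized by the finite set of
labels of its outcomes, together with the information whether the call
returns. For a team, this does not suffice. Its members return at
different times and with different knowledge, and their later
decisions depend on that knowledge. The following section shows that a
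bounded description of this knowledge is enough.

\section{Thin Words}\label{sec:thin}

In this section and the next, we fix a stateless game as in
Lemma~\ref{lem:stateless}. We also fix $M$ and $\lambda$ for its
objective according to Lemma~\ref{lem:labels}.

\subsection{Frames and outcomes}

We have to consider words that are executed after other words, from
which some processes may not have returned. So let $t\in A^*$ and
$P\subseteq\Pi$. A \emph{$P$-play of $t$} is an execution $\pi$ of $t$
with $\dom(\pi)\subseteq P$ that cannot be extended by a rule with
domain contained in $P$. A process \emph{returns} in $\pi$ if it has
finitely many events and its stack is empty after them. Let
$\ret_P(\pi)$ be the set of processes from $P$ that return.

\begin{lemma}\label{lem:plays}
  The $P$-plays of $tt'$ are the products $\pi\pi'$ where $\pi$ is a
  $P$-play of $t$ and $\pi'$ is a $P'$-play of $t'$ for
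  $P'=\ret_P(\pi)$. This factorization is unique, and
  $\ret_P(\pi\pi')=\ret_{P'}(\pi')$.
\end{lemma}

\begin{proof}
  Mark the letters of $t$ as old and those of $t'$ as new. Events and
  written letters inherit the mark of the letter that is read. A rule
  writes only to stacks from which it reads. Hence the old letters
  stay above the new ones on every stack, and a process takes part in
  new events only after it has returned from $t$. So the executions of
  $tt'$ within $P$ factorize uniquely as $\pi\pi'$, where $\pi$ is an
  execution of $t$ within $P$ and $\pi'$ is an execution of $t'$
  within $\ret_P(\pi)$. Conversely, every such product is an execution
  of $tt'$.

  An old event can be appended to $\pi\pi'$ iff it can be appended to
  $\pi$, because its processes have not returned and so do not occur
  in $\pi'$. A new event within $P$ can be appended iff its domain is
  contained in $\ret_P(\pi)$ and it can be appended to $\pi'$. Thus
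  $\pi\pi'$ is maximal iff both factors are. A process returns from
  $tt'$ iff it removes first its old and then its new letters.
\end{proof}

\begin{definition}
  A \emph{frame} is a set $X$ with partial functions $v_i$ for
  $i\in\Pi$. We call $v_i(x)$ the \emph{view} of $i$ in $x$. The set
  $\pr(x)$ of \emph{present} processes consists of those $i$ for which
  $v_i(x)$ is defined. For $K\subseteq\Pi$, we write $v_K(x)$ for the
  (partial) tuple $(v_i(x))_{i\in K}$.

  A \emph{morphism} is a mapping $f\colon X\to Y$ between frames such
  that $\pr(f(x))=\pr(x)$ and such that $v_i(x)=v_i(x')$ implies
  $v_i(f(x))=v_i(f(x'))$.
\end{definition}

Equations between views always refer to views that are defined. Frames
may be infinite, and every subset of a frame is a frame. For
$S\subseteq\Pi$, let $\one_S$ be the frame with one element, in which
precisely the processes from $S$ are present.

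A \emph{strategy over $X$} is a function $\sigma(h,a,\nu)$. Its
arguments are a finite trace $h$, a controlled letter $a$, and a tuple
$\nu$ of views indexed by $\dom(h)\cup\dom(a)$. Its value is a rule
with left side $a$. An execution \emph{follows $\sigma$ at $x\in X$}
if every event that reads a controlled letter $a$ and has past $h$
carries the rule $\sigma(h,a,v_{\dom(h)\cup\dom(a)}(x))$. Over
$\one_S$, we omit the third argument. The strategies over $\one_\Pi$
are those of Definition~\ref{def:game}.

\begin{definition}
  The \emph{outcome} $X[t,\sigma]$ is the frame of all pairs $(x,\pi)$
  where $x\in X$ and $\pi$ is a $\pr(x)$-play of $t$ that follows
  $\sigma$ at $x$. The present processes of $(x,\pi)$ are those from
  $\ret_{\pr(x)}(\pi)$. Their views are
  \[
    v_i(x,\pi)=\bigl(\pi\down i,\ v_{K_i(\pi)}(x)\bigr)
    \quad\text{where}\quad K_i(\pi)=\{i\}\cup\dom(\pi\down i)\,.
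  \]
\end{definition}

So $K_i(\pi)$ is the set of processes from which $i$ has heard,
directly or indirectly. The next lemma says that an outcome contains
exactly the information that is available for later decisions.

\begin{lemma}\label{lem:composition}
  Let $X$ be a frame and $t,t'\in A^*$. For every strategy $\rho$ over
  $X$, there are strategies $\sigma$ over $X$ and $\sigma'$ over
  $X[t,\sigma]$ such that $(x,\pi\pi')\mapsto((x,\pi),\pi')$ is an
  isomorphism
  \[
    X[tt',\rho]\cong X[t,\sigma][t',\sigma']\,.
  \]
  Conversely, for all $\sigma$ and $\sigma'$, there is such a strategy
  $\rho$. Furthermore, every returning process $i$ satisfies
  \begin{equation}\label{eq:K}
    K_i(\pi\pi')=\bigcup_{j\in K_i(\pi')}K_j(\pi)\,.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $\pi\pi'$ be a $\pr(x)$-play, factorized as in
  Lemma~\ref{lem:plays}. For $K\subseteq\ret_{\pr(x)}(\pi)$, let
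  $\pi\down K$ be the union of the prefixes $\pi\down j$ for $j\in K$.
  Then $\pi\down j=(\pi\down K)\down j$ for $j\in K$. So, given $K$,
  \begin{equation}\label{eq:info}
    \bigl(\pi\down K,\ v_{K\cup\dom(\pi\down K)}(x)\bigr)
    \quad\text{and}\quad v_K(x,\pi)
    \quad\text{determine each other.}
  \end{equation}
  An old event has the same past in $\pi$ and in $\pi\pi'$. A new
  event that reads $a$ and has the past $h'$ in $\pi'$ has the past
  $(\pi\down K)\,h'$ in $\pi\pi'$, where $K=\dom(h')\cup\dom(a)$. The
  past of an event and the letter it reads determine whether it is old
  or new. They also determine the marks of the events in its past.

  By \eqref{eq:info}, the argument of $\rho$ at an event and the
  argument of $\sigma$ or $\sigma'$ at the same event therefore
  determine each other. So we can define $\rho$ from
  $(\sigma,\sigma')$ or conversely, using arbitrary values for
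  arguments that never occur. With Lemma~\ref{lem:plays}, we obtain
  the claimed bijection, and it preserves the present processes.

  Finally, $(\pi\pi')\down i=(\pi\down K)(\pi'\down i)$ for
  $K=K_i(\pi')$. This gives \eqref{eq:K}. By \eqref{eq:info}, it also
  shows that the views of $i$ in the two frames determine each other.
\end{proof}

Strategies can be pulled back along morphisms. A morphism
$f\colon X\to Y$ induces mappings $f_i$ on views with
$f_i(v_i(x))=v_i(f(x))$. For a strategy $\sigma$ over $Y$, set
$(f^*\sigma)(h,a,(\nu_i)_i)=\sigma(h,a,(f_i(\nu_i))_i)$. A play
follows $f^*\sigma$ at $x$ iff it follows $\sigma$ at $f(x)$. Hence we
get a morphism
\begin{equation}\label{eq:pullback}
  X[t,f^*\sigma]\to Y[t,\sigma]\colon(x,\pi)\mapsto(f(x),\pi)\,.
\end{equation}

\subsection{Closure properties of thin words}

We now come to the central notion of this paper.

\begin{definition}
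  An \emph{$N$-reduction} of an outcome $X[t,\sigma]$ consists of a
  strategy $\tau$ over $X$ and a morphism
  $f\colon X[t,\tau]\to X[t,\sigma]$ such that
  \begin{enumerate}[label=(\roman*)]
  \item $f(x,\pi)$ always has the form $(x,\pi')$ with
    $\lambda(\pi')=\lambda(\pi)$, and
  \item for each $x\in X$, the image of $f$ contains at most $N$ pairs
    \emph{over} $x$, i.e., with first component $x$.
  \end{enumerate}
  A word $t$ is \emph{$N$-thin} if $X[t,\sigma]$ has an $N$-reduction
  for all $X$ and $\sigma$.
\end{definition}

In other words, after playing $\tau$, the processes can consistently
pretend that one of $N$ selected plays of $\sigma$ has taken place.
The empty word is $1$-thin, and thinness depends only on the trace
$[t]$.

An \emph{$S$-frame} is a frame in which only processes from $S$ are
present and every element $x$ is determined by $v_S(x)$.

\begin{lemma}\label{lem:local}
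  Let $\dom(t)\subseteq S$. If $X[t,\sigma]$ has an $N$-reduction for
  all $S$-frames $X$ and all $\sigma$, then $t$ is $N$-thin.
\end{lemma}

\begin{proof}
  For an arbitrary frame $X$, the partial tuples $\bar x=v_S(x)$ form
  an $S$-frame $\bar X$. In executions of $t$, a strategy consults
  only views of processes from $S$. So we can regard it as a strategy
  over either frame, with the same plays at $x$ and at $\bar x$. Let
  $(\tau,\bar f)$ be an $N$-reduction of $\bar X[t,\sigma]$, and set
  $f(x,\pi)=(x,\pi')$ if $\bar f(\bar x,\pi)=(\bar x,\pi')$. For
  $i\in S$, presence and view in $(x,\pi)$ are those in
  $(\bar x,\pi)$. For $i\notin S$, they do not depend on $\pi$. Hence
  $f$ is a morphism and $(\tau,f)$ is an $N$-reduction.
\end{proof}

\begin{lemma}\label{lem:product}
  If $t$ is $N$-thin and $t'$ is $N'$-thin, then $tt'$ is $NN'$-thin.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:composition}, an outcome of $tt'$ has the form
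  $X[t,\sigma][t',\sigma']$. Let $(\tau,f)$ be an $N$-reduction of
  $X[t,\sigma]$, and let $Y\subseteq X[t,\sigma]$ be the image of
  $f$. Let $(\tau',g)$ be an $N'$-reduction of $Y[t',\sigma']$.
  Consider the morphism
  \[
    X[t,\tau][t',f^*\tau']\longrightarrow Y[t',\tau']
    \xrightarrow{\ g\ }Y[t',\sigma']\subseteq X[t,\sigma][t',\sigma']
  \]
  whose first arrow is \eqref{eq:pullback}. Its source is an outcome
  of $tt'$ by Lemma~\ref{lem:composition}. Applied to
  $((x,\pi),\pi')$, it preserves $x$, $\lambda(\pi)$, and
  $\lambda(\pi')$, and therefore $\lambda(\pi\pi')$. Its image has at
  most $NN'$ elements over each $x$.
\end{proof}

This bound grows with the length of the word. To get a uniform bound,
we will discard parts of an outcome that duplicate other parts. A
\emph{labeled frame} is a frame with a mapping $\lambda$ to $M$.
Morphisms of labeled frames have to preserve labels. Let $c(N)$ be $N$
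times the number of isomorphism classes of labeled frames with at most
$N$ elements. The function $c$ is computable and monotone, and
$c(N)\ge N$. Two elements \emph{share a view} if some process has the
same view in both.

\begin{lemma}\label{lem:collapse}
  Let a labeled frame $Z$ be partitioned into pieces of size at most
  $N$ such that elements of different pieces share no view. Then there
  is a morphism $Z\to Z$ whose image has at most $c(N)$ elements.
\end{lemma}

\begin{proof}
  Choose one piece from each isomorphism class that occurs, and map
  every piece isomorphically onto the chosen piece of its class.
\end{proof}

A word $t$ with $\dom(t)\subseteq S$ is \emph{$S$-informing} if
$K_i(\pi)=S$ for all $P\subseteq S$, all $P$-plays $\pi$ of $t$, and
all $i\in\ret_P(\pi)$. Note that the following lemma makes no thinness
assumption on $t_1$.

\begin{lemma}\label{lem:informing}
  Let $\dom(t_1t_2)\subseteq S$. If $t_2$ is $S$-informing and
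  $N$-thin, then $t_1t_2$ is $c(N)$-thin.
\end{lemma}

\begin{proof}
  By Lemmas~\ref{lem:local} and~\ref{lem:composition}, it suffices to
  consider an outcome $Y[t_2,\sigma_2]$ where $Y=X[t_1,\sigma_1]$ and
  $X$ is an $S$-frame. Since $t_2$ is $N$-thin, this outcome of $t_2$
  has an $N$-reduction $(\tau_2,f)$. The image $Z$ of $f$ has at most
  $N$ elements over each $y\in Y$.

  We claim that elements of $Z$ that share a view lie over the same
  $y$. Since $t_2$ is $S$-informing, every view in an element over
  $y=(x,\pi_1)$ contains $v_j(y)$ for all $j\in S$. These views
  contain $v_S(x)$, which determines $x$. They also contain
  $\pi_1\down j$ for all $j\in S$, and these prefixes determine
  $\pi_1$. This proves the claim.

  Label $((x,\pi_1),\pi_2)\in Z$ by $\lambda(\pi_1\pi_2)$. For each
  $x$, apply Lemma~\ref{lem:collapse} to the elements of $Z$ over $x$,
  with one piece for each $y$. By the claim, the resulting mappings
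  combine to a morphism $g\colon Z\to Z$. The strategy composed of
  $\sigma_1$ and $\tau_2$, together with $g\circ f$, is a
  $c(N)$-reduction for $t_1t_2$.
\end{proof}

\subsection{A uniform bound}

It remains to handle recursion. Fix a nonempty set $S\subseteq\Pi$. A
letter or event is \emph{full} if its domain is $S$, and \emph{small}
if its domain is a proper subset of $S$. A word is small if all its
letters are.

Let $a$ be a full letter. In an execution of $a$, a full event is
comparable with every event. A \emph{history} is a finite execution of
$a$ whose greatest event exists and is full. It is \emph{final} if the
word that remains after it is small. No full event can occur after a
final history. Hence an execution has at most one final history as a
prefix.

For a strategy $\sigma$ over $\one_S$ and a history $h$, let
$\sigma_h(h',b)=\sigma(hh',b)$. We identify the elements of an outcome
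over $\one_S$ with plays and label them by $\lambda$. In an execution
$h\pi$, the history $h$ belongs to the past of every event of $\pi$,
and $(h\pi)\down i=h\,(\pi\down i)$ for all returning $i\in S$. This
has two consequences.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Let $h$ be a final history that follows $\sigma$ and
  leaves the word $t_h$. Then $\pi\mapsto h\pi$ is an isomorphism of
  frames from $\one_S[t_h,\sigma_h]$ onto the set of plays in
  $\one_S[a,\sigma]$ that extend $h$. It multiplies all labels from
  the left by $\lambda(h)$.
\item\label{H2} If some process returns in an $S$-play of $a$, then
  the play extends a final history, and the view of that process
  determines this history.
\end{enumerate}
For \ref{H2}, note that a returning process takes part in all full
events, so there is a last one and it occurs in the view. A full
letter that is left after this event would stay on the stack of the
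process forever.

\begin{lemma}\label{lem:letter}
  If all small words are $N$-thin, then every full letter $a$ is
  $c(N)$-thin.
\end{lemma}

\begin{proof}
  Let $X$ be an $S$-frame and $x\in X$. If $\pr(x)\ne S$ or $a$ has no
  rule, then the outcome has one element over $x$, and no process is
  present in it. Otherwise, all views over $x$ and all arguments of
  the strategy at $x$ contain $v_S(x)$, which determines $x$. So we
  can treat the elements of $X$ separately and assume $X=\one_S$.

  Let $\sigma$ be a strategy. For each final history $h$ that follows
  $\sigma$, choose an $N$-reduction $(\tau_h,f_h)$ of
  $\one_S[t_h,\sigma_h]$. Set $\tau(hh',b)=\tau_h(h',b)$ for these
  $h$, and let $\tau$ agree with $\sigma$ elsewhere. The same
  histories follow $\sigma$ and $\tau$, and so do the same plays
  without a final history. Let $f$ be the identity on these plays, and
  set $f(h\pi)=h\,f_h(\pi)$ for final $h$. By \ref{H1} and \ref{H2},
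  $f$ is a label-preserving morphism from $\one_S[a,\tau]$ to
  $\one_S[a,\sigma]$.

  Split the image of $f$ into one piece for each final history and a
  singleton for each remaining play. These pieces have size at most
  $N$ and, by \ref{H2}, share no views. Composing $f$ with the
  morphism from Lemma~\ref{lem:collapse} gives a $c(N)$-reduction.
\end{proof}

\begin{theorem}\label{thm:thin}
  One can compute a number $N$ such that every word from $A^*$ is
  $N$-thin.
\end{theorem}

\begin{proof}
  By induction on $s=|S|$, we compute numbers $N_S$ such that all
  words $t$ with $\dom(t)\subseteq S$ are $N_S$-thin. We start with
  $N_\emptyset=1$. Now let $S\ne\emptyset$, and let $n$ be the maximum
  of the numbers $N_T$ for $T\subsetneq S$.

  We first show that all small words are $n'$-thin for
  $n'=c(n^{3s+2})$. For $s=1$, the only small word is empty, so let
  $s\ge2$. Call a small word \emph{split} if there is a set
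  $\emptyset\ne T\subsetneq S$ such that the domain of each of its
  letters is contained in $T$ or in $S\setminus T$. By swapping
  independent letters, a split word becomes the product of a word
  within $T$ and a word within $S\setminus T$. So it is $n^2$-thin by
  Lemma~\ref{lem:product}.

  Let $t$ be small. Repeatedly removing the shortest suffix that is
  not split gives $t=u_0u_1\cdots u_m$ where $u_0$ is split. Each
  $u_j$ with $j\ge1$ is not split, but consists of a small letter
  followed by a split word. Hence it is $n^3$-thin. If $m\le s$, then
  $t$ is $n^{3s+2}$-thin by Lemma~\ref{lem:product}.

  Otherwise, let $t_2$ be the product of the last $s$ factors. It is
  $n^{3s}$-thin, and we claim that it is $S$-informing. If a process
  $j$ returns in a play $\pi$ of a single letter $b$, then
  $K_j(\pi)=\dom(b)$ in case $j\in\dom(b)$, and $K_j(\pi)=\{j\}$
  otherwise. By \eqref{eq:K}, the set $K_i(\pi)$ for a play $\pi$ of
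  $t_2$ is therefore obtained as follows. Start with $K=\{i\}$, read
  $t_2$ from right to left, and add $\dom(b)$ to $K$ whenever it
  intersects $K$. If $K\ne S$, then a word that is not split contains
  a letter whose domain meets both $K$ and $S\setminus K$. So $K$
  grows in each factor until it equals $S$. This proves the claim, and
  $t$ is $n'$-thin by Lemma~\ref{lem:informing}.

  By Lemma~\ref{lem:letter}, full letters are now $c(n')$-thin. A word
  within $S$ that is not small has the form $t_1at'$ with $a$ full and
  $t'$ small. The word $at'$ is $c(n')n'$-thin, and it is
  $S$-informing by the above description of $K_i(\pi)$. By
  Lemma~\ref{lem:informing}, we can set $N_S=c(c(n')n')$.
\end{proof}

\section{Trace-Pushdown Games are Decidable}\label{sec:main}

In this section, we prove our main result.

\begin{theorem}\label{thm:main}
  Given a dependence alphabet and a trace-pushdown game over it with
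  an MSO objective, it is decidable whether the controller has a
  winning strategy.
\end{theorem}

If all letters are dependent, this is the decidability of pushdown
games with $\omega$-regular objectives. If the environment owns all
pairs $(q,a)$, it says that MSO model checking of the plays is
decidable.

Let $N$ be the number from Theorem~\ref{thm:thin}, and let
$\mathcal Y$ be the finite set of labeled frames with at most $N$
elements, up to isomorphism. For labeled frames, we write $Y\to Y'$ if
there is a morphism from $Y$ to $Y'$.

\begin{definition}
  The \emph{summary} of a word $t$ with $\dom(t)\subseteq S$ is
  \[
    \Theta_S(t)=\{Y\in\mathcal Y\mid
    \one_S[t,\sigma]\to Y\text{ for some strategy }\sigma\}\,.
  \]
  For a letter $a$, we write $\Theta(a)$ instead of
  $\Theta_{\dom(a)}(a)$.
\end{definition}

The image of an $N$-reduction belongs to the summary. Hence
Theorem~\ref{thm:thin} yields that
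\begin{equation}\label{eq:subframe}
  \text{every outcome }\one_S[t,\sigma]
  \text{ has a subframe that belongs to }\Theta_S(t)\,.
\end{equation}
We compute summaries in two steps.
\begin{enumerate}
\item Proposition~\ref{prop:words} obtains the summary of a word from
  the summaries of its letters.
\item Proposition~\ref{prop:letters} obtains the summary of a letter
  from the summaries of the letters with smaller domain.
\end{enumerate}

\subsection{Summaries of words}

The set $\Theta_S(\varepsilon)$ consists of the frames from
$\mathcal Y$ that have an element $y$ with $\lambda(y)=1$ and
$\pr(y)=S$. So the next proposition provides a deterministic finite
automaton that reads $t$ and computes $\Theta_S(t)$.

\begin{proposition}\label{prop:words}
  Let $t\in A^*$ and $b\in A$ with $\dom(tb)\subseteq S$. Then
  $\Theta_S(tb)$ can be computed from $\Theta_S(t)$, $\Theta(b)$, and
  $\dom(b)$.
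\end{proposition}

\begin{proof}
  Let $T=\dom(b)$, and let $Y$ be a labeled frame. Let $Z=(Z_\nu)_\nu$
  be a family of labeled frames, indexed by the tuples $\nu=v_T(y)$
  for $y\in Y$ with $T\subseteq\pr(y)$. We define a labeled frame
  $Y\circ Z$ with two kinds of elements.
  \begin{itemize}
  \item Every $y\in Y$ with $T\not\subseteq\pr(y)$ is an element. It
    keeps its label and the views of the processes outside $T$. The
    processes from $T$ are absent.
  \item For $y\in Y$ with $T\subseteq\pr(y)$, $\nu=v_T(y)$, and
    $z\in Z_\nu$, there is an element $(y,z)$ with label
    $\lambda(y)\lambda(z)$. The view of $i$ is $v_i(y)$ for
    $i\notin T$ and $(\nu,v_i(z))$ for $i\in T$. The process $i$ is
    absent if $v_i(y)$ or $v_i(z)$, respectively, is undefined.
  \end{itemize}
  If $Z_\nu\to Z'_\nu$ for all $\nu$, then $Y\circ Z\to Y\circ Z'$.

  An execution of $b$ is empty or has a least event with domain
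  $T$. Hence a strategy $\sigma'$ over $Y$ consults precisely the
  tuple $v_T(y)$ during this execution. So it amounts to a family of
  strategies $\sigma'_\nu$ over $\one_T$. If we label $(y,\pi)$ by
  $\lambda(y)\lambda(\pi)$, then
  \begin{equation}\label{eq:letter}
    Y[b,\sigma']\cong Y\circ\bigl(\one_T[b,\sigma'_\nu]\bigr)_\nu\,.
  \end{equation}

  We claim that $Y'\in\mathcal Y$ belongs to $\Theta_S(tb)$ iff
  $Y\circ Z\to Y'$ for some $Y\in\Theta_S(t)$ and some family $Z$ of
  frames from $\Theta(b)$. This condition can be checked by a finite
  search.

  Suppose it holds. Choose a morphism $f\colon\one_S[t,\sigma]\to Y$
  and strategies $\sigma'_\nu$ with $\one_T[b,\sigma'_\nu]\to Z_\nu$.
  Then \eqref{eq:pullback} and \eqref{eq:letter} give
  \[
    \one_S[t,\sigma][b,f^*\sigma']\to Y[b,\sigma']\to Y\circ Z\to Y'\,.
  \]
  By Lemma~\ref{lem:composition}, this shows $Y'\in\Theta_S(tb)$.

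  Conversely, let $Y'\in\Theta_S(tb)$. By the same lemma,
  $\one_S[t,\sigma][b,\sigma']\to Y'$ for some $\sigma$ and
  $\sigma'$. By \eqref{eq:subframe}, there is a subframe $Y$ of
  $\one_S[t,\sigma]$ in $\Theta_S(t)$. Restrict $\sigma'$ to $Y$.
  Again by \eqref{eq:subframe}, there are subframes $Z_\nu$ of
  $\one_T[b,\sigma'_\nu]$ in $\Theta(b)$. Then
  \[
    Y\circ Z\to Y[b,\sigma']\subseteq\one_S[t,\sigma][b,\sigma']\to Y'\,.
    \qedhere
  \]
\end{proof}

\subsection{Summaries of letters}

\begin{proposition}\label{prop:letters}
  Let $a\in A$. Then $\Theta(a)$ can be computed from the summaries
  $\Theta(b)$ of the letters $b$ with $\dom(b)\subsetneq\dom(a)$.
\end{proposition}

\begin{proof}
  The words ``full'' and ``small'' refer to $S=\dom(a)$. Fix
  $Y\in\mathcal Y$. We construct a game of perfect information that
  Eve wins iff $Y\in\Theta(a)$. Call $m\in M$ \emph{safe} if $Y$ has
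  an element with label $m$ in which no process is present.

  The game proceeds in rounds. A round starts in a position $(m,bu)$
  where $m\in M$, the letter $b$ is full, and $\dom(u)\subseteq S$.
  The first position is $(1,a)$.
  \begin{enumerate}[label=(G\arabic*)]
  \item\label{G1} If $b$ has no rule, the game ends and Eve wins iff
    $m$ is safe.
  \item Otherwise, a rule $r\colon b\to w$ is chosen, by Eve if $b$ is
    controlled and by Adam if not. Write $wu=tu'$ where $t$ is the
    longest small prefix. Eve chooses $Z\in\Theta_S(t)$. Let $Z'$ be
    $Z$ with all labels multiplied from the left by $m\lambda(r)$.
  \item\label{G3} If $u'=\varepsilon$, the game ends and Eve wins iff
    $Z'\to Y$.
  \item\label{G4} Otherwise, Adam chooses $z\in Z$. Let
    $m'=m\lambda(r)\lambda(z)$. If $\pr(z)\ne S$, the game ends and
    Eve wins iff $m'$ is safe. If $\pr(z)=S$, the next round starts in
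    $(m',u')$.
  \end{enumerate}
  If there are infinitely many rounds, Eve wins iff the sequence of
  the values $\lambda(r)\lambda(z)$ is accepted by the automaton
  $\mathfrak B_m$ from \ref{L3} for some safe $m$.

  This is a pushdown game with an $\omega$-regular winning
  condition. The pushdown holds the word $bu$. The finite control
  holds the remaining data and computes $\Theta_S(t)$ while it pops
  $t$, using Proposition~\ref{prop:words}. So we can decide whether
  Eve wins.

  The rounds mirror the structure of the $S$-plays of $a$. If $b$ has
  a rule, then an $S$-play of $bu$ consists of a rule $r$ for $b$, an
  $S$-play of $t$, and a play of $u'$ for the processes that have
  returned (Lemma~\ref{lem:plays}). If $u'\ne\varepsilon$, then $u'$
  starts with a full letter, which can be read only if all processes
  from $S$ have returned. Hence the $S$-plays of $a$ are the products
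  \[
    r_1\pi_1\,r_2\pi_2\cdots
  \]
  where the $r_j$ are the full events and $\pi_j$ is an $S$-play of
  the word $t_j$ of round $j$. All processes from $S$ return in each
  $\pi_j$, except possibly in the last one. The product has infinitely
  many factors or stops for the reason given in \ref{G1}, \ref{G3}, or
  \ref{G4}. Case \ref{G3} is the case of a final history. In all other
  cases, no process returns from $a$.

  First suppose $\one_S[a,\sigma]\to Y$. Eve maintains an execution
  $h=r_1\pi_1\cdots r_{j-1}\pi_{j-1}$ that follows $\sigma$, has label
  $m$, and leaves the word $bu$. If $b$ is controlled, she chooses
  $r=\sigma(h,b)$. Using \eqref{eq:subframe}, she chooses for $Z$ a
  subframe of $\one_S[t,\sigma_{hr}]$. If $u'=\varepsilon$, then
  $Z'\to\one_S[a,\sigma]\to Y$ by \ref{H1}, and she wins. Otherwise,
  Adam's choice $z$ is a play of $t$, and she replaces $h$ by $hrz$.
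  If the game ends in \ref{G1} or \ref{G4} or does not end, then she
  has built a play from $\one_S[a,\sigma]$ in which no process
  returns. The image of this play in $Y$ shows that its label is
  safe. So Eve wins in every case.

  Conversely, fix a winning strategy of Eve. For each small word $t$
  and each $Z\in\Theta_S(t)$, fix a strategy $\sigma^{t,Z}$ and a
  morphism $f^{t,Z}\colon\one_S[t,\sigma^{t,Z}]\to Z$. We define
  $\sigma$ by simulating Eve. Suppose that
  $h=r_1\pi_1\cdots r_{j-1}\pi_{j-1}$ has been matched with $j-1$
  rounds that lead to $(\lambda(h),bu)$. If $b$ is controlled, let
  $\sigma(h,b)$ be the rule $r_j$ that Eve chooses. Otherwise, regard
  the rule $r_j$ of the environment as Adam's choice. Let $Z_j$ be
  Eve's next choice, and set
  \[
    \sigma(hr_jh',b')=\sigma^{t_j,Z_j}(h',b')
  \]
  for all finite executions $h'$ of $t_j$ and all small controlled
  letters $b'$. If the round reaches \ref{G4}, a play $\pi_j$ of $t_j$
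  is matched with Adam's choice $z=f^{t_j,Z_j}(\pi_j)$. This element
  has the same label and the same present processes as $\pi_j$. On all
  other arguments, $\sigma$ is arbitrary. The definition uses only the
  past of the respective event, because $hr_j$ is a prefix of the past
  of all later events.

  Every play from $\one_S[a,\sigma]$ is now matched with a sequence of
  rounds that Eve wins. So a play without a final history has a safe
  label, and we map it to an element of $Y$ that witnesses this. By
  \ref{H1}, the plays that extend a final history $hr_j$ form a copy
  of $\one_S[t_j,\sigma^{t_j,Z_j}]$ with labels multiplied by
  $\lambda(hr_j)$. This copy has a morphism to $Z_j'$ and hence, since
  Eve wins in \ref{G3}, to $Y$. By \ref{H2}, all these mappings
  combine to a morphism $\one_S[a,\sigma]\to Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:stateless}, we can assume that the game is
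stateless. We compute $M$ and $M_\varphi$ by Lemma~\ref{lem:labels}
and $N$ by Theorem~\ref{thm:thin}. Proposition~\ref{prop:letters} then
gives $\Theta(a)$ for all letters $a$, in the order of increasing
domains. Proposition~\ref{prop:words} gives $\Theta_\Pi(t_0)$.

A winning strategy exists iff some frame from $\Theta_\Pi(t_0)$ has
all its labels in $M_\varphi$. Indeed, if $\one_\Pi[t_0,\sigma]$ has a
morphism to such a frame, then $\sigma$ is winning. If $\sigma$ is
winning, then \eqref{eq:subframe} provides such a frame.\qed

\section{Recurrent and Alternating Reachability}\label{sec:graph}

We now turn to the two decision problems from the conclusion of
\cite{KoeK26}, both posed on the configuration graph of a tPDS. In this
section, we do not distinguish between a word over $A$ and its trace.

\subsection{Recurrent reachability}

A \emph{recognizable} set of configurations is given by a homomorphism
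$\eta$ from the trace monoid to a finite monoid $H$ and a set
$F\subseteq Q\times H$. It equals $C=\{(q,x)\mid(q,\eta(x))\in F\}$.
Sets of control states correspond to $|H|=1$.

\begin{theorem}\label{thm:recurrent}
  Given a tPDS, a configuration $c_0$, and a recognizable set $C$, it
  is decidable whether some infinite run from $c_0$ visits $C$
  infinitely often. For a fixed dependence alphabet, this can be
  decided in time polynomial in $|H|$ and the sizes of the tPDS and of
  $c_0$.
\end{theorem}

The proof adapts the criterion of repeating heads from
\cite{BouEM97}. A head now consists of several independent letters.

\begin{lemma}\label{lem:heads}
  Such a run exists iff there are $p,q\in Q$, $m\in H$, a product $s$
  of pairwise independent letters, and traces $x,y,z$ such that
  \begin{enumerate}[label=(\roman*)]
  \item $c_0\vdash^*(p,sy)$ with $\eta(y)=m$, and
  \item $(p,s)\vdash^+(q,z)\vdash^*(p,sx)$ with $(q,\eta(z)m)\in F$
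    and $\eta(x)m=m$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If (i) and (ii) hold, then
  $(p,sx^ny)\vdash^+(q,zx^ny)\vdash^*(p,sx^{n+1}y)$ for all $n$, and
  the middle configuration belongs to $C$.

  Conversely, consider an infinite run that visits $C$ infinitely
  often. A step is a \emph{child} of the step that wrote the letter it
  reads. By \eqref{eq:dom}, the domain of a child is contained in that
  of its parent. Let $I$ be the set of processes with infinitely many
  steps. For $i\in I$, call a step of $i$ \emph{$i$-lasting} if all
  later steps of $i$ are its descendants. This holds if the stack of
  $i$ never again becomes lower than it was just before the step. So
  there are infinitely many $i$-lasting steps. They lie on one branch,
  and their domains eventually equal some set $T_i$ containing $i$.
  The $i$-lasting steps with domain $T_i$ are called \emph{anchors}.

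  Let $j\in T_i$. Then $j\in I$, and every $j$-lasting step has
  anchors of $i$ among its descendants. Hence $T_i\subseteq T_j$. In
  particular $i\in T_j$, so $T_i=T_j$ by symmetry. Thus the sets $T_i$
  partition $I$; we call them \emph{teams}. An anchor of $i$ is also
  $j$-lasting. Otherwise, at some time the stack of $j$ would contain
  no letter descending from this anchor, and no later descendant could
  involve $j$. But all later anchors of $i$ are such descendants. It
  follows that, from some time on, every step descends from an anchor
  and takes place within one team.

  After this time, select infinitely many visits to $C$ such that
  every team has an anchor between any two of them. Between the $n$th
  and the next selected visit, fix one anchor for each team. Reorder
  this segment such that the steps that precede the anchor of their
  own team come first. This only swaps steps of different teams, so by
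  \ref{P2} we obtain a run between the same two configurations. The
  new segment passes through a configuration $(p_n,s_ny_n)$ where
  $s_n$ is the product of the letters read by the fixed anchors. Every
  later step is one of these anchors or descends from one. Hence the
  rest of the run does not touch $y_n$. The next selected visit comes
  strictly later.

  Choose $k<n$ with $p_k=p_n$, $s_k=s_n$, and $\eta(y_k)=\eta(y_n)$,
  and call these values $p$, $s$, and $m$. Removing $y=y_k$ from the
  run between the two configurations gives a run as in (ii), with
  $y_n=xy$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recurrent}]
  Call an NFA \emph{closed} if its language is closed under swapping
  independent letters. We use \cite[Theorem~6.1(1)]{KoeK26}. From a
  tPDS, states $p$ and $q$, and a closed NFA for a set $L$ of traces,
  it computes a closed NFA for
  $\{x\mid(p,x)\vdash^*(q,y)\text{ for some }y\in L\}$. For a fixed
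  dependence alphabet, this takes polynomial time.

  We try all $p$, $q$, $m$, and $s$. For $H'\subseteq H$, the set
  $\{sx\mid\eta(x)\in H'\}$ has a closed NFA with at most
  $2^{|s|}|H|$ states. This automaton checks that each letter of $s$
  occurs and that its first occurrence is not preceded by a dependent
  letter. It evaluates $\eta$ on the remaining positions. So one
  application of the cited theorem decides (i). For (ii), we compute
  the set of traces $z$ such that $(q,z)\vdash^*(p,sx)$ for some $x$
  with $\eta(x)m=m$. We intersect it with
  $\{z\mid(q,\eta(z)m)\in F\}$. A second application of the theorem
  tells us whether some immediate successor of $(p,s)$ can reach
  $(q,z)$ for a trace $z$ from this intersection.
\end{proof}

\subsection{Alternating reachability}

An instance of the \emph{alternating reachability problem} consists of
a tPDS whose states are divided between Eve and Adam, a configuration,
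and a set $F$ of states. The owner of the current state has to choose
the next step, as long as there is one. The question is whether Eve
can force a visit to a state from $F$.

\begin{theorem}\label{thm:alternating}
  Let $(A,D)$ be a dependence alphabet. Alternating reachability for
  tPDS over $(A,D)$ is decidable if, and only if, $D=A\times A$.
\end{theorem}

\begin{proof}
  For $D=A\times A$, these are ordinary pushdown games. So let $a$ and
  $b$ be independent. We reduce from the halting problem for
  two-counter machines started with empty counters \cite{Min61}. The
  counter values $k$ and $\ell$ are encoded by $a^{k+1}b^{\ell+1}$.

  We first build a finite graph whose nodes belong to Eve or Adam.
  Every edge $e$ has a \emph{leader} $c\in\{a,b\}$ and a word
  $w_e\in\{\varepsilon,c,cc\}$. It is \emph{idle} if $w_e=c$. Every
  instruction is a node of Eve. The halting instruction has no
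  edge. An increment of $c$ has one edge, with word $cc$. An
  instruction that tests and decrements $c$ has two edges.
  \begin{itemize}
  \item The first has leader $c$ and word $\varepsilon$. It ends in a
    node of Eve whose only edge is idle and leads to the next
    instruction for the nonzero case.
  \item The second is idle and claims that the counter is zero. It
    ends in a node of Adam. He can take an idle edge to the next
    instruction for the zero case. He can also \emph{object}, by an
    edge with leader $c$ and word $\varepsilon$ that ends in a second
    node of his. The only edge from there is idle, has leader $c$, and
    ends in a new node of Eve without edges.
  \end{itemize}
  Add an idle edge $e_0$ from a new node to the first instruction.
  Then take the product with $\mathbb Z/5\mathbb Z$, such that every
  edge advances a clock by one. We keep the name $e_0$ for one of its
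  copies.

  The tPDS has two components, one for each $c\in\{a,b\}$. The local
  states of a component are the edges $e$ and their \emph{frozen}
  copies $\hat e$. Component $c$ can move from $e$ to any edge $e'$
  that starts where $e$ ends. In doing so, it replaces $c$ by $w_{e'}$
  if it is the leader of $e'$, and by $c$ otherwise. It can also move
  from $e$ or $\hat e$ to $\hat e$, replacing $c$ by $c$. The states
  of the tPDS are the pairs of local states, and each transition moves
  one component regardless of the other. So \ref{P1} and \ref{P2}
  hold. The initial configuration is $((e_0,e_0),ab)$.

  A state $(e,e)$ is \emph{level} and belongs to the owner of the end
  node of $e$. A state is \emph{staggered} if one component is in $e$
  and the other in an edge $e'$ that starts where $e$ ends. Staggered
  states belong to Eve. All other states belong to Adam. The set $F$
  consists of
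  \begin{itemize}
  \item the level states at the halting instruction,
  \item the staggered states in which $e'$ starts in a node of Adam
    and the component in $e'$ is not its leader, and
  \item the states $(e,\hat e)$ and $(\hat e,e)$ where $e$ ends in a
    node of Adam.
  \end{itemize}

  In his level states, Adam can avoid $F$ only by moving the leader of
  some edge along that edge. In a staggered state, Eve has to move the
  other component to $e'$. Any other move freezes a component, or
  produces two different edges with the same clock value, or makes the
  clock values differ by two. The resulting state is neither level nor
  staggered and does not belong to $F$. From there, Adam avoids $F$
  forever by freezing a component and repeating this move, unless no
  step is possible at all. For the same reason, Eve loses if she
  freezes a component in one of her level states. So the players in
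  effect follow a path in the graph.

  If the machine halts, Eve simulates it faithfully. If Adam objects
  to a correct claim, he removes the last letter $c$. At his second
  node, he then has to move the other component and enters $F$. So Eve
  wins.

  If the machine does not halt, Adam objects precisely to the false
  claims. After a false claim, a letter $c$ remains for his second
  edge, and the path ends in the node without edges. If Eve decrements
  a counter that is zero, then she removes its last letter and cannot
  complete the following idle edge. If she makes neither mistake, the
  halting instruction is never reached. So Eve cannot force a visit
  to~$F$.
\end{proof}

\section{Conclusion}

We proved that distributed control with causal memory is decidable for
trace-pushdown systems, for all dependence alphabets and all MSO
objectives. Condition \ref{P1} is what makes this possible. It lets
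the letters on the pushdown determine how information will spread, and
it confines every call to its team. From this, we obtained summaries
of bounded size for pushdown contents of unbounded length. On the
configuration graph, recurrent reachability is decidable as well. In
contrast, games with a global view are undecidable, because the
players can force independent processes to move in lockstep.

Our algorithm for distributed games is not elementary. This cannot be
avoided for MSO objectives, since the problem includes the validity of
MSO sentences on words. The bound from Theorem~\ref{thm:thin} also
grows like a tower in the number of processes. We do not know whether
this is necessary for simple objectives such as termination. The third
question from \cite{KoeK26}, on the expressive power of trace-pushdown
systems, is not treated here.

\end{document}
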